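\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newcommand{\E}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Interaction Complexity of Mixed Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measures $I^{(k)}$ of Kahle, Olbrich, Jost and Ay quantify the dependencies among $N$ binary units that require interactions of order $k$. These authors traced a numerically observed peak of the measures to the mixing of two phases, and left open how the complexity of a convex combination is related to that of its constituents. We answer this question to leading order in $N$ for all orders beyond pair interaction. Up to one bit, mixing can only move weight towards higher orders, and we prove that there is no other relation: every triple of complexity profiles obeying this rule occurs. In contrast, mixing two phases with self-averaging energies at most quadruples the interaction order.
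\end{abstract}

\maketitle

\section{Introduction}

A system that alternates between two dynamical phases appears, to an observer who collects frequencies, as a convex combination
\begin{equation}\label{eq:mix}
P=\lambda_1P_1+\lambda_2P_2,\qquad \lambda_1,\lambda_2>0,\quad \lambda_1+\lambda_2=1 .
\end{equation}
This paper determines what such mixing can do to the interaction structure of a distribution.

That structure is measured by comparison with Gibbs distributions. Let $D_k(P)$ be the Kullback-Leibler divergence of $P$ from the Gibbs distributions whose energy couples at most $k$ units at a time. The differences $I^{(k)}=D_{k-1}-D_k$ go back to Amari \cite{Amari} and are also known as connected informations \cite{SSBB}. Kahle, Olbrich, Jost and Ay \cite{KOJA} showed numerically that they single out complex dynamical regimes, and recommended the components with $k>2$ as a measure of complexity. In a ring of coupled tent maps they found a peak of these components that disappeared when the periodic and the disordered episodes were analyzed separately. They noted that it is unknown whether the complexity of a mixture is related to the complexities of its constituents.

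One relation is elementary (Proposition~\ref{prop:lower}):
\begin{equation}\label{eq:lower}
D_k(P)\ \ge\ \lambda_1D_k(P_1)+\lambda_2D_k(P_2)-1 .
\end{equation}
Our main result, Theorem~\ref{thm:main}, is the converse. For every fixed $K$, any three nonincreasing sequences in $[0,N]$, indexed by $2\le k\le K$ and satisfying \eqref{eq:lower}, are realized by some $P_1$, $P_2$ and $P$ up to $o(N)$. If only the orders $k\ge3$ are prescribed, the error is $O(K\log(eN/K))$ and $K$ may be any function that is $o(N)$. This range of $K$ cannot be enlarged, and the order $k=1$ cannot be added. Two further theorems treat the mixture of a pairwise phase with white noise, and give an upper bound for phases with self-averaging energies.

Earlier work has shown that higher orders can be created. Local operations and the discarding of units can increase $D_k$ \cite{Zhou,GG}. In a population with a common input, the entropy gap to the pairwise model grows linearly in $N$ \cite{MOB}. For measures that are linear in marginal entropies, mixtures of independent distributions can be synergistic \cite{Menesse}. Mont\'ufar \cite{Montufar} bounded the number of $k$-interaction components needed to represent an arbitrary distribution. These results do not determine which complexities a mixture can have, given those of its constituents.

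The proof builds on three known ideas. Sherstov \cite{Sherstov} used residue classes of random subset sums to reduce polynomials on the cube to polynomials in one variable. His modulus is $2^{\alpha N}$ with a small constant $\alpha$, and we strengthen the reduction to modulus $2^{N-o(N)}$. Second, moments in the interior of the marginal polytope force bounded Gibbs parameters \cite{SV,StV}. Third, we use the ill-conditioned matrices of Alon and Vu \cite{AV}.

Section~\ref{sec:theory} sets up the measures. Section~\ref{sec:models} constructs the model systems and the tools for evaluating them. The theorems are stated and proved in Section~\ref{sec:results}, and Section~\ref{sec:conclusion} discusses their scope.

\section{Information Theory}\label{sec:theory}

\subsection{Interaction Spaces}

The configuration space is $\{0,1\}^N$, its uniform distribution is $U$, and $\log$ has base two. The interaction space $\mathcal I_k$ consists of the polynomials of degree at most $k$ in the units. It is spanned by the characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ with $|S|\le k$. The exponential family $\mathcal E_k$ consists of the distributions proportional to $2^{-G}$ with $G\in\mathcal I_k$.

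\begin{defn}
An energy $G$ is \emph{admissible} if $\sum_x2^{-G(x)}\le1$.
\end{defn}

An admissible energy is nonnegative. By Gibbs' inequality, its mean $\E_PG$ is at least the entropy $H(P)$.

\subsection{Complexity measures}

\subsubsection{Definition}

Following \cite{KOJA}, put
\[
D_k(P)=\inf_{Q\in\mathcal E_k}D(P\|Q),\qquad I^{(k)}(P)=D_{k-1}(P)-D_k(P).
\]
Then $N\ge D_0\ge D_1\ge\dots\ge D_N=0$, and $D_k=\sum_{j>k}I^{(j)}$ is the total weight above order $k$. The admissible elements of $\mathcal I_k$ are the functions $-\log Q+c$ with $Q\in\mathcal E_k$ and $c\ge0$. Hence
\begin{equation}\label{eq:C}
C_k(P):=H(P)+D_k(P)=\inf\{\E_PG:\ G\in\mathcal I_k\text{ admissible}\}\le N .
\end{equation}

\subsubsection{Properties and Interpretation}

We will repeatedly use the standard estimate
\begin{equation}\label{eq:H}
0\le H(P)-\lambda_1H(P_1)-\lambda_2H(P_2)\le1 .
\end{equation}

\begin{prop}\label{prop:lower}
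Inequality \eqref{eq:lower} holds for all $k$, $P_1$ and $P_2$.
\end{prop}

\begin{proof}
By \eqref{eq:C}, $C_k$ is an infimum of linear functions and therefore concave. Subtract the entropy and use \eqref{eq:H}.
\end{proof}

Thus an individual component $I^{(k)}$ can shrink under mixing, but only by passing its weight to higher orders.

\section{Models and Methods}\label{sec:models}

Fix a maximal order $K$ with $2\le K\le N$, and put
\[
V=\sum_{j\le K}\binom Nj,\qquad \ell=\lceil\log V\rceil\le 1+K\log(eN/K).
\]
Note that $V\ge2^K$ and $V>N$. Constants in $O(\cdot)$ depend at most on $\lambda_1$. We assume that $N$ is large, in particular $V\ge128$; bounded $N$ is absorbed by these constants.

\subsection{Model Systems}

\subsubsection{An integer built from binary units}

We first encode one integer in almost all of the units, in such a way that $k$-interactions act on it as polynomials of degree $k$.

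\begin{defn}
A \emph{representation} of a set $J$ of consecutive integers on $q$ units consists of an affine function $L:\{0,1\}^q\to\mathbb Z$ and distributions $\mu_t$, $t\in J$, with two properties. First, $L=t$ on the support of $\mu_t$. Second, for every polynomial $G$ of degree $k\le K$, the function $t\mapsto\E_{\mu_t}G$ is a polynomial of degree at most $k$.
\end{defn}

The basic example is the \emph{unary} representation of $\{0,\dots,q\}$, where $L=\sum_ix_i$ and $\mu_t$ is uniform on $\{L=t\}$ \cite{MP}. Here the mean of $\prod_{i\in S}x_i$ is $\binom t{|S|}/\binom q{|S|}$.

\begin{lem}\label{lem:rep}
Let $m\ge1$ and $m+20\ell\le N$. Any $2^m$ consecutive integers have a representation on $m+20\ell$ units in which every level set of $L$ has at most $2^{20\ell+1}$ elements.
\end{lem}

Steps 2 and 3 of the proof follow Sherstov \cite{Sherstov}. Step 1 replaces his equidistribution estimate by a sharper one. It averages over one weight at a time, in the manner of Erd\H os and R\'enyi \cite{ER}.

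\begin{proof}
\emph{Step 1: equidistribution.} Let $6\ell<q\le N$, $M=2^{q-6\ell}$ and $\Sigma=2^q/M\ge V^6$. For weights $w\in\{0,\dots,M-1\}^q$ and $c\in\mathbb Z_M$, put
\[
X_c=\{x\in\{0,1\}^q:\ w\cdot x\equiv c \bmod M\},\qquad
F_S(c)=\sum_x\chi_S(x)\big(1[x\in X_c]-1/M\big).
\]
We claim that some $w$ satisfies
\begin{equation}\label{eq:equi}
|F_S(c)|\le \Sigma/(4V)\qquad\text{for all $c$ and all $|S|\le2K$.}
\end{equation}

Choose the weights independently and uniformly. For fixed $S$ we have $F_S=F^{(q)}$, where
\[
F^{(0)}(c)=1[c=0]-1/M,\qquad F^{(j)}(c)=F^{(j-1)}(c)\pm F^{(j-1)}(c-w_j),
\]
with the minus sign exactly when $j\in S$. Each $F^{(j)}$ has mean zero, so
\[
\varphi_j(\vartheta):=\ln\Big(\frac1M\sum_c e^{\vartheta F^{(j)}(c)}\Big)\ge0 .
\]
For uniform $c$ and $w_j$, the residues $c$ and $c-w_j$ are independent. Jensen's inequality therefore gives
\[
\E_{w_j}\varphi_j(\vartheta)\le\varphi_{j-1}(\vartheta)+\varphi_{j-1}(\pm\vartheta).
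\]
For $|\vartheta|\le1$ we have $\varphi_0(\vartheta)\le(e^\vartheta-1-\vartheta)/M\le\vartheta^2/M$. By induction, $\E\varphi_q(\pm\vartheta)\le\Sigma\vartheta^2$.

Take $\vartheta=1/(16V^3)$. There are at most $V^2$ sets with $|S|\le2K$. So for some $w$, the sum of $\varphi_q(\pm\vartheta)$ over these sets and both signs is at most $2V^2\Sigma\vartheta^2$. All terms are nonnegative, so each obeys the same bound. Consequently
\[
|F_S(c)|\le\frac{\ln M}{\vartheta}+2V^2\Sigma\vartheta\le16V^4+\frac{\Sigma}{8V}\le\frac{\Sigma}{4V}.
\]

\emph{Step 2: exact moments.} Fix $c$ and consider the matrix
\[
B_{S,T}=\Sigma^{-1}\sum_{x\in X_c}\chi_S(x)\chi_T(x),\qquad |S|,|T|\le K .
\]
By \eqref{eq:equi}, it differs from the identity by at most $1/4$ in the operator norm on $\ell^1$. Hence the solution $\beta$ of $B\beta=\delta_\emptyset$ satisfies $\|\beta-\delta_\emptyset\|_1\le1/3$. The function $\nu_c=\Sigma^{-1}\sum_S\beta_S\chi_S$ is therefore positive on $X_c$. Its restriction to $X_c$ is a probability distribution that agrees with the uniform distribution on all polynomials of degree at most $K$. Also, $|X_c|\le2\Sigma$ by \eqref{eq:equi}.

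\emph{Step 3: the carry.} Suppose that $\{0,\dots,q\}$ has a representation $(L',\mu')$ on $q'$ further units $x'$. For $0\le t<M$, draw $x$ from $\nu_t$. Then draw $x'$ from $\mu'_j$, where $j=(w\cdot x-t)/M\in\{0,\dots,q\}$. Call the joint law $\mu_t$. The function $L=w\cdot x-ML'(x')$ equals $t$ on its support.

If $|S|+|T|\le K$, then
\[
\E_{\mu_t}\chi_S(x)\chi_T(x')=\E_{\nu_t}\,\chi_S(x)\,p_T\big((w\cdot x-t)/M\big)
\]
for a polynomial $p_T$ of degree at most $|T|$. The integrand on the right has degree at most $K$ in $x$, so $\nu_t$ may be replaced by the uniform distribution. The result is a polynomial in $t$ of degree at most $|T|$. We have thus represented $\{0,\dots,M-1\}$ on $q+q'$ units, with level sets of size at most $2\Sigma\,2^{q'}$.

Apply this first with $q=q'=7\ell$ and the unary representation. This represents $\{0,\dots,2^\ell-1\}\supseteq\{0,\dots,N\}$ on $14\ell$ units. Apply it again with $q=m+6\ell$ and $q'=14\ell$, and shift $L$ by a constant.
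\end{proof}

\subsubsection{Labels and confining energies}\label{sec:labels}

Reserve $r$ units $y$ as \emph{labels}, and apply Lemma~\ref{lem:rep} to the other units $x$, with $m=N-r-20\ell$. Put
\[
n=m-\lceil\log(2K+1)\rceil=N-O(\ell+r).
\]
We may assume $n\ge1$, since otherwise the error terms below are of order $N$. The units $x$ then represent
\[
J=\{t\in\mathbb Z:\ |t|\le K2^n\}.
\]
A distribution of $(t,y)$ defines a distribution on $\{0,1\}^N$ by drawing $x$ from $\mu_t$. We use the same symbol for both.

To an energy $G\in\mathcal I_k$ with $k\le K$ we attach
\[
\Gamma(t,y)=\E_{\mu_t}G(\cdot,y).
\]
This is a polynomial of total degree at most $k$, and it has the same mean as $G$ under every such distribution. The $\mu_t$ have disjoint supports, and $\Gamma(t,y)$ is at least the minimum of $G(\cdot,y)$ on the support of $\mu_t$. For admissible $G$ it follows that
\begin{equation}\label{eq:kraft}
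\sum_{t\in J}2^{-\Gamma(t,y)}\le1\qquad\text{for every }y .
\end{equation}

Upper bounds on $C_k$ will come from the pairwise energies
\[
\Phi_{R,Y}(x)=\frac{(L(x)-Y)^2}{R^2}+\log R+20\ell+3,\qquad R\ge1,\quad Y\in\mathbb R .
\]
We have $\sum_{t\in\mathbb Z}2^{-(t-Y)^2/R^2}\le1+R\sqrt{\pi/\ln2}\le4R$. Together with the bound on level sets, this gives
\begin{equation}\label{eq:Phi}
\sum_x2^{-\Phi_{R,Y}(x)}\le1 .
\end{equation}

\subsection{Estimation of $I^{(k)}$}

Lower bounds on $C_k$ rest on two facts. An energy with small mean cannot be steep, and an admissible energy that is not steep must be large. We write $\|p\|$ for the sum of the absolute values of the coefficients of a polynomial $p$. This norm is submultiplicative.

\begin{lem}\label{lem:flat}
Let $\gamma$ be a polynomial with $\sum_{t\in J}2^{-\gamma(t)}\le1$. Suppose that $\gamma$ is an affine function plus a polynomial $p$ with $\|p(2^fs)\|\le\Lambda$, where $s$ is the variable, $0\le f\le n$ and $\Lambda\ge1$. Then the mean of $\gamma$ over any integer interval $\{|t|\le X\}\subseteq J$ is at least $f-\log\Lambda-2$.
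\end{lem}

\begin{proof}
Put $X_0=2^f/\Lambda$. By Gibbs' inequality the mean is at least $\log(2\lfloor X\rfloor+1)$. This is at least $\log X_0$ if $X\ge X_0$.

For $|t|\le X_0$ we have $|p(t)-p(0)|\le1$. The affine part has the same mean on all symmetric intervals. So for $X<X_0$ the mean differs by at most $2$ from the mean for $X_0$.
\end{proof}

Let $\mathcal S_d=\{z\in\mathbb N_0^d:\sum_jz_j\le K\}$.

\begin{lem}\label{lem:interp}
Let $d+K\le N$, and let $z$ be uniform on $\mathcal S_d$. Every polynomial $p$ of degree at most $K$ in $d$ variables satisfies $\|p\|\le2^{3\ell}\,\E|p(z)|$.
\end{lem}

\begin{proof}
Newton's formula writes $p$ as a linear combination of the polynomials $\prod_j\binom{z_j}{\alpha_j}$ with $\alpha\in\mathcal S_d$, each of norm one. The coefficients are forward differences at zero, and are at most $2^K\max_{\mathcal S_d}|p|$ in modulus. Hence $\|p\|\le2^K|\mathcal S_d|^2\,\E|p(z)|$. Finally, $|\mathcal S_d|=\binom{d+K}K\le V$.
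\end{proof}

For an integer $0\le f\le n$, the \emph{probe of height $f$} is the uniform distribution of $t$ on $\{0,2^f,\dots,K2^f\}$. By Lemma~\ref{lem:interp}, every polynomial $\gamma$ of degree at most $K$ satisfies
\begin{equation}\label{eq:probe}
\|\gamma(2^fs)\|\le2^{3\ell}\,\E_{\rm probe}|\gamma| .
\end{equation}

The next lemma splits a probe into two halves. Each half is compatible with a steep pairwise energy, but together they act like a whole probe. We use the following theorem of Alon and Vu \cite{AV}: among invertible $d\times d$ matrices with entries in $\{0,1\}$, the largest possible modulus of an entry of the inverse is $d^{(1/2+o(1))d}$. Put $d=\lceil3N/\log N\rceil$, so that this modulus exceeds $2^N$ for large $N$.

\begin{lem}\label{lem:split}
Let $v$ be a register of $2dK$ label units, and let $0\le f\le n$ be an integer. There are linear functions $Y_1(v),Y_2(v)$ and distributions $\theta_1,\theta_2$ of $(t,v)$ with the following properties. On the support of $\theta_j$,
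\[
0\le t\le K2^f\qquad\text{and}\qquad|t-Y_j(v)|\le K .
\]
Every polynomial $\Gamma(t,v)$ of degree at most $K$ satisfies
\begin{equation}\label{eq:split}
\|\Gamma(2^fs,0)\|\le2^{4\ell}\big(\E_{\theta_1}|\Gamma|+\E_{\theta_2}|\Gamma|\big).
\end{equation}
\end{lem}

\begin{proof}
Let the register hold two vectors $v^1,v^2\in\{0,\dots,K\}^d$, with each entry in unary representation on $K$ units. Averaging over the unary codes turns $\Gamma$ into a polynomial $\Gamma(t,v^1,v^2)$ of degree at most $K$. This leaves $\Gamma(t,0)$ unchanged and does not increase the means of $|\Gamma|$.

Choose an Alon--Vu matrix $A$. After permuting rows and columns, $W=(A^{-1})_{11}$ is an entry of $A^{-1}$ of maximal modulus. Put $Z=2^f\le|W|$, let $\mathbf e$ be the first unit vector, and put $\zeta=A^{-1}\mathbf e/W$. Then $\zeta_1=1$ and all $|\zeta_i|\le1$.

Define $Y_j=Z\,(A^{-1}v^j)_1$. To define $\theta_1$, draw $(z,\xi,\omega)$ uniformly from $\mathcal S_{d+2}$ and set
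\[
t=Zz_1+\xi,\qquad v^1=Az,\qquad v^2=\omega\mathbf e .
\]
Exchanging $v^1$ and $v^2$ gives $\theta_2$. All entries lie in $\{0,\dots,K\}$. Moreover $0\le t\le KZ$, and $t-Y_j=\xi$ under $\theta_j$.

By Lemma~\ref{lem:interp}, the polynomial $p(z,\xi,\omega)=\Gamma(Zz_1+\xi,Az,\omega\mathbf e)$ has norm at most $2^{3\ell}\E_{\theta_1}|\Gamma|$. Write
\[
\Psi(s,\alpha,\beta):=\Gamma\Big(Zs,\frac{s-\alpha}W\mathbf e,\frac{s-\beta}W\mathbf e\Big)=\sum_{h,i,j}c_{hij}\,s^h\alpha^i\beta^j .
\]
Direct substitution shows that
\[
\Psi(s,\xi/Z,W\omega)=p\big((s-\xi/Z)\zeta,\ \xi,\ s/W-\omega\big).
\]
On the right, each variable of $p$ is replaced by a linear form of norm at most $2$. This costs a factor of at most $2^K\le2^\ell$, so
\[
\sum|c_{hij}|\,Z^{-i}|W|^j\le2^{4\ell}\,\E_{\theta_1}|\Gamma| .
\]
By symmetry,
\[
\sum|c_{hij}|\,|W|^iZ^{-j}\le2^{4\ell}\,\E_{\theta_2}|\Gamma| .
\]
Since $|W|\ge Z$, the two weights attached to $c_{hij}$ add up to at least $Z^{j-i}+Z^{i-j}\ge1$. So $\|\Psi\|$ is at most the right side of \eqref{eq:split}. Finally, $\Gamma(Zs,0,0)=\Psi(s,s,s)$.
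\end{proof}

\section{Results}\label{sec:results}

\subsection{Arbitrary Constituents}

\begin{thm}\label{thm:main}
Fix $\lambda_1,\lambda_2$ and let $2\le K\le N$. Let $(a_{1,k})$, $(a_{2,k})$ and $(b_k)$, $2\le k\le K$, be nonincreasing sequences in $[0,1]$ with
\begin{equation}\label{eq:cond}
b_k\ge\lambda_1a_{1,k}+\lambda_2a_{2,k}\qquad(2\le k\le K).
\end{equation}
Then there are distributions $P_1,P_2$ on $\{0,1\}^N$, with mixture $P$ as in \eqref{eq:mix}, such that
\[
|D_k(P_i)-Na_{i,k}|\le\varepsilon,\qquad|D_k(P)-Nb_k|\le\varepsilon
\]
for $i=1,2$ and all $2\le k\le K$. Here
\begin{enumerate}
\item[(i)] $\varepsilon=O(K^2N/\log N)$ in general;
\item[(ii)] $\varepsilon=O(K\log(eN/K))$ if \eqref{eq:cond} is an equality for $k=2$.
\end{enumerate}
\end{thm}

Combine (i) with Proposition~\ref{prop:lower}. For fixed $K$, the limit points of
\[
N^{-1}\big(D_k(P_1),D_k(P_2),D_k(P)\big)_{2\le k\le K}
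\]
as $N\to\infty$ are then \emph{exactly} the monotone triples in $[0,1]$ that satisfy \eqref{eq:cond}. This determines the possible joint values of $I^{(3)},\dots,I^{(K)}$ for the three distributions. For example, for any fixed $k\ge3$, two distributions with $D_2=o(N)$ can have a mixture with $I^{(k)}=N-o(N)$.

If only the orders $k\ge3$ are prescribed, we may set $a_{1,2}=a_{2,2}=b_2=1$. Then (ii) applies, and the characterization holds for every $K=o(N)$.

This range is optimal. Compare any $P$ with the product of its marginal $P_A$ on $K$ units and the uniform distribution on the rest. This gives
\[
D_K(P)\le H(P_A)+N-K-H(P)\le N-K,
\]
a special case of a bound of Mat\'u\v s \cite{Matus}. So $b_K=1$ can be approached only if $K=o(N)$.

The construction works as follows. Each constituent has a main phase in which $t$ is confined to a short interval, and an energy $\Phi_{R,Y}$ captures this confinement. Rare phases with large $t$ make that energy too expensive unless it is switched off on them. The switch raises the interaction order. In the mixture, each main phase is also exposed to the rare phases of the other constituent.

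\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: heights.} We first write $b_k=\lambda_1b_{1,k}+\lambda_2b_{2,k}$, with $b_{i,k}$ nonincreasing in $k$ and $a_{i,k}\le b_{i,k}\le1$. Start from $b_{1,1}=b_{2,1}=1$. Given the values at $k-1$, choose $(b_{1,k},b_{2,k})$ on the segment from $(a_{1,k},a_{2,k})$ to $(b_{1,k-1},b_{2,k-1})$, at a point where the weighted sum equals $b_k$. Such a point exists by \eqref{eq:cond} and the monotonicity of $b$.

With $n$ as in Section~\ref{sec:labels}, put
\[
h_i=\lfloor n(1-b_{i,2})\rfloor,\qquad
f_{i,k}=\lfloor n(1-b_{i,2}+a_{i,k})\rfloor,\qquad
g_{i,k}=\lfloor n(1-b_{i,2}+b_{i,k})\rfloor .
\]
Both $f_{i,k}$ and $g_{i,k}$ are nonincreasing in $k$, and
\[
0\le h_i\le f_{i,k}\le g_{i,k}\le g_{i,2}=n .
\]
In case (ii) we have $b_{i,2}=a_{i,2}$, and so $f_{i,2}=n$ as well.

\emph{Step 2: the distributions.} The labels include two strings $u_i=(u_{i,2},\dots,u_{i,K})$, $i=1,2$. For such a string $u\ne\mathbf1$, let $\kappa(u)\in\{2,\dots,K\}$ be the index of its first zero. Let $\sigma_k(u)$ be the product of its entries with indices $2,\dots,k-1$, so that $\sigma_2=1$. This switch has degree $k-2$. It equals one exactly when $u=\mathbf1$ or $\kappa(u)\ge k$.

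In case (ii) there are no other labels, so $r=2(K-1)=O(\ell)$. In case (i) we add a register $v_{i,k}$ for each $i=1,2$ and $2\le k\le K$, carrying the split probe of height $g_{i,k}$ from Lemma~\ref{lem:split}. Then $r=O(K^2N/\log N)$. In both cases it suffices to prove the theorem with $\varepsilon=O(\ell+r)$.

We define the following phases of \emph{sector} $i$. In each of them, all labels not mentioned are zero.
\begin{itemize}
\item $\pi_i$: $u_i=\mathbf1$, and $t$ is uniform on $\{|t|\le2^{h_i}\}$.
\item $\rho_i$: $u_i$ is uniform on the strings other than $\mathbf1$, and $t$ follows the probe of height $f_{i,\kappa(u_i)}$.
\item $\rho_i'$: the same, with height $g_{i,\kappa(u_i)}$.
\item $\theta_{i,j}$ for $j=1,2$: $u_i$ is uniform on the strings other than $\mathbf1$, and $(t,v_{i,\kappa(u_i)})$ follows the half $\theta_j$ belonging to that register.
\end{itemize}
With $\eta=1/N$, set
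\[
P_j=(1-\eta)\pi_j+
\begin{cases}
\frac\eta3(\rho_j+\theta_{1,j}+\theta_{2,j})&\text{in case (i)},\\[2pt]
\frac\eta2(\rho_j+\rho'_{3-j})&\text{in case (ii)}.
\end{cases}
\]
The bound on level sets gives $H(\pi_j)=h_j+O(\ell)$. By \eqref{eq:H},
\[
H(P_j)=h_j+O(\ell),\qquad H(P)=\lambda_1h_1+\lambda_2h_2+O(\ell).
\]
Since $n=N-O(\ell+r)$, the theorem follows once we show
\begin{equation}\label{eq:goal}
C_k(P_j)=f_{j,k}+O(\ell+r),\qquad C_k(P)=\lambda_1g_{1,k}+\lambda_2g_{2,k}+O(\ell+r).
\end{equation}

\emph{Step 3: upper bound for $P_j$.} Put $R=K2^{f_{j,k}}$. In case (i), let $Y$ be the sum of the functions $Y_j$ over all registers. In case (ii), let $Y=0$. The energy
\[
G=r+\sigma_k(u_j)\,\Phi_{R,Y}(x)+(1-\sigma_k(u_j))N
\]
has degree at most $k$. It is admissible by \eqref{eq:Phi}, since each of the $2^r$ label values contributes at most $2^{-r}$.

On the support of $P_j$, the condition $\sigma_k(u_j)=1$ implies $|t-Y|\le R$. For $\pi_j$ and $\rho_j$ this follows from the monotonicity of the heights. For $\theta_{1,j}$ and $\theta_{2,j}$ it follows from Lemma~\ref{lem:split}. On $\rho'_{3-j}$ we have $u_j=0$, so the switch vanishes if $k\ge3$; if $k=2$, then $R=K2^n\ge|t|$.

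The switch equals one on $\pi_j$. Therefore
\[
\E_{P_j}G\le r+f_{j,k}+O(\ell)+\eta N .
\]

\emph{Step 4: upper bound for $P$.} For $k=2$ the bound $C_2(P)\le N$ suffices. For $k\ge3$ put $R_i=K2^{g_{i,k}}$ and
\[
G=r+N+Nu_{1,2}u_{2,2}+\sum_{i=1,2}\sigma_k(u_i)\big(\Phi_{R_i,0}(x)-N\big).
\]
This energy has degree at most $k$. If both switches equal one, then $u_{1,2}u_{2,2}=1$. So for each value of the labels, $G-r$ dominates one of the functions $N$, $\Phi_{R_1,0}$, $\Phi_{R_2,0}$. Hence $G$ is admissible.

On the support of $P$ we have $u_{1,2}u_{2,2}=0$. There, $\sigma_k(u_i)=1$ occurs only in sector $i$, and implies $|t|\le R_i$. Thus $G\le r+g_{i,k}+O(\ell)$ on $\pi_i$, and $G\le r+N+O(\ell)$ on the remaining phases, whose total weight is $\eta$. This gives the upper bound in \eqref{eq:goal}.

\emph{Step 5: lower bounds.} Fix a sector $i$. We treat two cases together:
\[
P'=P_i,\quad f=f_{i,k};\qquad\text{or}\qquad P'=P,\quad f=g_{i,k}.
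\]
By \eqref{eq:C} we need only consider admissible $G\in\mathcal I_k$ with $\E_{P'}G\le N$. Let $\Gamma_u(t)$ be the associated polynomial $\Gamma$, evaluated at $u_i=u$ with all other labels zero.

Let $u\ne\mathbf1$ and $\kappa(u)\le k$. At this value of $u_i$, the distribution $P'$ contains a probe of height at least $f$, or both halves of one. It comes from $\rho_i$ if $P'=P_i$. If $P'=P$, it comes from $\theta_{i,1}$ and $\theta_{i,2}$ in case (i), and from $\rho_i'$ in case (ii). Each such part has weight at least
\[
\min(\lambda_1,\lambda_2)\,\eta\,2^{-K}/3=2^{-O(\ell)} .
\]
Since $G\ge0$, the mean of $\Gamma$ under it is at most $2^{O(\ell)}$. Now apply \eqref{eq:probe} or \eqref{eq:split}, noting that lowering the height does not increase the norm. We obtain
\begin{equation}\label{eq:nb}
\|\Gamma_u(2^fs)\|\le2^{O(\ell)} .
\end{equation}

Form the alternating sum of $\Gamma_u(t)$ over the $2^{k-1}$ strings $u$ whose entries with index above $k$ equal one. This is a $(k-1)$-fold difference of a polynomial of total degree at most $k$, so it is affine in $t$. Every term other than $\Gamma_{\mathbf1}$ satisfies \eqref{eq:nb}. Hence $\Gamma_{\mathbf1}$ is an affine function plus a polynomial $p$ with $\|p(2^fs)\|\le2^{O(\ell)}$.

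By \eqref{eq:kraft} and Lemma~\ref{lem:flat},
\[
\E_{\pi_i}G\ge f-O(\ell).
\]
The phase $\pi_i$ has weight $1-\eta$ in $P_i$ and weight $(1-\eta)\lambda_i$ in $P$. As $G\ge0$, the lower bounds in \eqref{eq:goal} follow.
\end{proof}

\subsection{A Pairwise Phase and White Noise}

The transition studied in \cite{KOJA} mixes a pairwise phase with a disordered one. The effect can be extreme even if the disordered phase is exactly uniform.

\begin{thm}\label{thm:noise}
For $2\le K\le N$ there is a distribution $\mu$ with $H(\mu)+D_2(\mu)=O(\ell)$ such that
\[
D_K\big((1-\eta)\mu+\eta U\big)\ge(1-\eta)N-O(\ell)
\]
for all $2^{-\ell}\le\eta\le1$. The constants are absolute.
\end{thm}

\begin{proof}
Use no labels and take $\mu=\mu_0$. The energy $\Phi_{1,0}$ shows that $C_2(\mu)\le20\ell+3$.

Let $P=(1-\eta)\mu+\eta U$, and let $G\in\mathcal I_K$ be admissible with $\E_PG\le N$. Since $G\ge0$, each of its coefficients in the basis $\chi_S$ is at most $\E_UG\le N/\eta$ in modulus. Hence $G\le VN/\eta\le2^{3\ell}$ everywhere.

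By \eqref{eq:probe}, $\|\Gamma(2^ns)\|\le2^{6\ell}$. Lemma~\ref{lem:flat} with $X=0$ gives $\E_\mu G=\Gamma(0)\ge N-O(\ell)$. Also $\E_UG\ge H(U)=N$. Thus $C_K(P)\ge N-O(\ell)$, while $H(P)\le\eta N+O(\ell)$ by \eqref{eq:H}.
\end{proof}

The bound is optimal up to the error term, because $D_K(P)\le N-H(P)\le(1-\eta)N$. For $\eta=1/N$ and $K=o(N)$, a perturbation of total variation at most $1/N$ raises $D_K$ from $o(N)$ to $N-o(N)$. So $D_K/N$ is not continuous uniformly in $N$.

\subsection{Self-averaging Phases}

A useful upper bound holds if the energy difference of the two phases is concentrated in each of them.

\begin{thm}\label{thm:tame}
Let $P_1,P_2$ be arbitrary, let $Q_1,Q_2\in\mathcal E_k$, and put
\[
T=\log(Q_1/Q_2),\qquad \tau_i=\E_{P_i}T,\qquad \delta=\max_i\big(\E_{P_i}|T-\tau_i|^4\big)^{1/4}.
\]
Then
\[
D_{4k}(P)\le\lambda_1D(P_1\|Q_1)+\lambda_2D(P_2\|Q_2)+1+3\delta ,
\]
where $D_j=0$ for $j\ge N$.
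\end{thm}

\begin{proof}
Put $B=\sum_i\lambda_i\E_{P_i}(-\log Q_i)$. By \eqref{eq:H} it suffices to show that $C_{4k}(P)\le B+1+3\delta$. We have
\[
\E_P(-\log Q_2)=B+\lambda_1\tau_1,\qquad\E_P(-\log Q_1)=B-\lambda_2\tau_2 .
\]
This settles the cases $\tau_1\le3\delta$ and $\tau_2\ge-3\delta$.

Otherwise $\tau_2<0<\tau_1$ and $\Delta=\tau_1-\tau_2>6\delta$. Put
\[
p(t)=\tau_1(t-\tau_2)/\Delta,\qquad q(t)=(t-\tau_1)(t-\tau_2).
\]
The function $p(t)-\max(t,0)$ is $1$-Lipschitz and vanishes at $\tau_1$ and $\tau_2$. So for every $c>0$,
\[
p(t)-\max(t,0)\le\min_i|t-\tau_i|\le\frac{2|q(t)|}\Delta\le c+\frac{q(t)^2}{c\Delta^2}.
\]
The energy
\[
G=1-\log Q_2-p(T)+c+\frac{q(T)^2}{c\Delta^2}
\]
lies in $\mathcal I_{4k}$. It is at least $1-\log\max(Q_1,Q_2)$, and so it is admissible.

We have $\E_Pp(T)=\lambda_1\tau_1$ and
\[
\big(\E_{P_i}q(T)^2\big)^{1/2}\le\delta^2+\Delta\delta\le\tfrac76\Delta\delta .
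\]
Therefore $\E_PG\le B+1+c+(7\delta/6)^2/c$. The infimum over $c$ is $B+1+7\delta/3$.
\end{proof}

Suppose that $P_i=Q_i\in\mathcal E_k$ and that $T$ has fluctuations of the usual size $\delta=O(\sqrt N)$. Then the mixture has only $O(\sqrt N)$ bits above order $4k$.

Theorem~\ref{thm:tame} also shows that the order $k=1$ cannot be added to Theorem~\ref{thm:main}.

\begin{prop}
If $D_1(P_1)$ and $D_1(P_2)$ are $o(N)$, then $D_4(P)=o(N)$.
\end{prop}

\begin{proof}
Let $\bar P_i$ be the product of the marginals of $P_i$, so that $D(P_i\|\bar P_i)=D_1(P_i)$. Fix $0<\epsilon<1$. Obtain $Q_i\in\mathcal E_1$ by mixing each factor of $\bar P_i$ with weight $\epsilon$ of the uniform distribution. Then
\[
D(P_i\|Q_i)\le D_1(P_i)-N\log(1-\epsilon).
\]

The function $T$ is a sum of single-unit terms bounded by $\log(2/\epsilon)$, and it has the same mean under $P_i$ and $\bar P_i$. For fixed $\epsilon'>0$, Hoeffding's inequality shows that the event $A=\{|T-\tau_i|>\epsilon'N\}$ has exponentially small probability under $\bar P_i$. The data processing inequality gives
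\[
P_i(A)\log\frac1{\bar P_i(A)}\le D_1(P_i)+1,
\]
so $P_i(A)\to0$. As $|T|=O_\epsilon(N)$, it follows that $\delta=o(N)$. Apply Theorem~\ref{thm:tame} and let $\epsilon\to0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For the components beyond pair interaction, the mixture problem of \cite{KOJA} has a complete answer to leading order in $N$. Mixing shifts weight towards higher orders, and every such shift occurs.

This has consequences for the use of the measures as indicators of complex dynamics. Small values of $D_k$ for pooled data certify, by \eqref{eq:lower}, small values in every phase of appreciable weight. Large values in general carry no such information about the phases. They can arise from two nearly pairwise phases, at any prescribed order. The examples use rare phases and exponentially large couplings. Theorem~\ref{thm:tame} shows that large energy fluctuations are necessary for such an unlimited rise in order.

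The characterization is asymptotic and makes no numerical prediction for the ten-unit lattices of \cite{KOJA}. We do not know whether the error in Theorem~\ref{thm:main}(i) or the factor four in Theorem~\ref{thm:tame} can be reduced. The additional constraints that involve $D_1$ also remain to be described in full.

\end{document}
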